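# Universal open and étale covers of non-invertible dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brix, Hume and Li proved that a locally injective map with meagre critical set has a universal almost one-to-one extension by a local homeomorphism. We remove local injectivity. Every continuous map with meagre critical set has a universal *open* extension, which is theirs in the locally injective case. We also determine exactly which continuous maps have a universal extension by a local homeomorphism. Finally, we show that the Brix–Hume–Li construction for a positively expansive map terminates exactly when the map is a factor of a shift of finite type.

## 1. Introduction

All spaces are second countable, locally compact and Hausdorff. A *system* $(X,T)$ is a continuous map $T\colon X\to X$, not assumed surjective or proper.

A *cover* of $(X,T)$ is a system $(Y,S)$ with a proper continuous surjection $\pi\colon Y\to X$ such that $\pi S=T\pi$ and $\{y:\pi^{-1}(\pi y)=\{y\}\}$ is dense. The cover is *open* if $S$ is open, and *étale* if $S$ is a local homeomorphism. We write $Y\ge Z$ if there is a continuous $\chi\colon Y\to Z$ with $\pi_Z\chi=\pi_Y$.

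The map $T$ is *semi-open* if images of nonempty open sets have nonempty interior. Equivalently, the critical set $C_T$ of points at which $T$ is not open is meagre (Lemma 2.1). For semi-open $T$, the map $\chi$ above is unique and is itself a cover (Lemma 2.2). So a least cover in a class is a universal one. *Generic* means outside a meagre set.

### Previous results

The first main theorem of [BHL] is the following.

> **Theorem (Brix–Hume–Li).** If $T$ is locally injective and $C_T$ is meagre, then $(X,T)$ has a least étale cover $X_{\rm ess}$. The map from any étale cover onto $X_{\rm ess}$ restricts to bijections between sets of preimages.

This generalizes the Fischer cover of a sofic shift. Thomsen [Th] had earlier constructed canonical extensions of locally injective surjections by local homeomorphisms.

Without local injectivity, [BHL, §4.3] gives, under a sparsity condition, a cover that is universal relative to a chosen transfer operator. That cover need not be étale. Particular étale covers are known for piecewise monotone maps [Sh] and expansive piecewise invertible maps [BHL, §6.2]. Veech's O-diagram [V] makes a factor map between two minimal flows open by modifying its source and target separately.

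To my knowledge, local injectivity was the best known general condition for a least open or least étale cover to exist.

### New results

**Theorem 1.** *A system has an open cover if and only if $T$ is semi-open. In that case it has a least open cover $(X_{\rm op},T_{\rm op})$. For every open cover $(Y,S)$, the map $\chi\colon Y\to X_{\rm op}$ satisfies*
$$\chi(S^{-1}y)=T_{\rm op}^{-1}(\chi y)\qquad(y\in Y).$$
*If $T$ is locally injective, every open cover is étale, so $X_{\rm op}$ is the Brix–Hume–Li cover.*

Theorem 1 makes no assumption on the fibres of $T$ and needs no choice of transfer operator. It also extends the lifting theorem of [BHL]. If $\rho\colon X\to X'$ is a cover of a semi-open system, then $X_{\rm op}$ is an open cover of $X'$, so $\rho$ lifts uniquely to a cover $X_{\rm op}\to X'_{\rm op}$.

For étale covers we need two conditions. The first is generic finiteness.

**(F)** For each compact $K\subseteq X$ there is $d_K<\infty$ such that $|K\cap T^{-1}x|\le d_K$ for generic $x$.

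If $T$ is semi-open and satisfies (F), the operator
$$\Lambda f(x)=\sum_{Tz=x}f(z)$$
acts on generically defined functions with compact support (§4). Let $\mathcal P$ be the smallest $\Lambda$-invariant algebra containing $C_c(X)$. There is a least cover $(X_{\rm ess},T_{\rm ess})$ on which $\Lambda$ preserves compactly supported continuous functions (Lemma 4.3). This is the construction of [BHL] with weight $1$, carried out modulo meagre sets.

The second condition says that generic points with the same image are uniformly distinguished by their trees of preimages.

**(S)** For each compact $K\subseteq X$ there are $f_1,\dots,f_q\in\mathcal P$ and a comeagre set $G$ such that $\max_i|f_i(a)-f_i(b)|\ge1$ for all distinct $a,b\in K\cap G$ with $Ta=Tb$.

Locally injective semi-open maps satisfy (F), and they satisfy (S) with all $f_i\in C_c(X)$. Our main result is the following.

**Theorem 2.** *A system has an étale cover if and only if $T$ is semi-open and satisfies* (F). *Assume this is the case.*

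1. *$X_{\rm ess}$ is the greatest lower bound of the étale covers. More strongly, given countably many covers $Z_i$, there is an étale cover $Y$ such that every cover lying below both $Y$ and some $Z_i$ lies below $X_{\rm ess}$.*
2. *A least étale cover exists if and only if* (S) *holds, if and only if $T_{\rm ess}$ is a local homeomorphism. The least étale cover is then $X_{\rm ess}$, and the map from any étale cover onto it restricts to bijections between sets of preimages.*
3. *If* (S) *fails, there are uncountably many étale covers, no two of which lie above a common étale cover.*

Thus the conclusion of the Brix–Hume–Li theorem holds **exactly** for the semi-open maps satisfying (F) and (S). The main work is the necessity of (S). For this we build étale covers by ordering each fibre of $T$ according to a generic continuous function.

**Corollary 3.**

1. *Every surjective cellular automaton on $A^{\mathbb Z}$, and every minimal map of a compact metric space, has a least étale cover.*
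2. *Let $T\colon[0,1]\to[0,1]$ be continuous, strictly increasing on $[0,c]$ and strictly decreasing on $[c,1]$, with $T(0)=T(1)=0$. Then $T$ has a least étale cover if and only if $c$ is periodic.*
3. *A rational map of degree at least $2$, restricted to its Julia set, has a least étale cover if and only if its Julia set contains no point of local degree greater than $1$.*

Finally, [BHL, §4.5] proves that if $T$ is positively expansive and their graph cover construction terminates, then their minimal cover $T_{\min}$ is positively expansive. They characterize termination only for subshifts, where it means soficity. We characterize it in general.

**Theorem 4.** *For a locally injective map $T$ of a compact metric space, the following are equivalent.*

- (a) *$T$ is a factor of a one-sided shift of finite type.*
- (b) *$T$ is positively expansive and the graph cover construction of* [BHL], *with weight $1$, terminates.*
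- (c) *$T_{\min}$ is positively expansive.*

*If $T$ is semi-open, they are also equivalent to positive expansivity of $T_{\rm ess}$.*

The new implication is (a)$\Rightarrow$(b). Related results on resolving extensions of finitely presented homeomorphisms are due to Fried [Fr] and Fisher [Fi].

## 2. Covers and generically defined functions

The first two lemmas are standard category arguments.

**Lemma 2.1.** *The following are equivalent: $T$ is semi-open; preimages of meagre sets are meagre; $C_T$ is meagre. If they hold and $G$ is comeagre, then $G\cap T^{-1}x$ is dense in $T^{-1}x$ for generic $x$.*

*Proof.* If $T$ is semi-open, preimages of closed nowhere dense sets are nowhere dense. Conversely, if preimages of meagre sets are meagre, a compact set with nonempty interior cannot have nowhere dense image, so $T$ is semi-open. If $C_T$ is meagre, every nonempty open set contains a point where $T$ is open, so again $T$ is semi-open.

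Now let $T$ be semi-open, $U$ open, and $F$ closed and nowhere dense. Put $O=\operatorname{int}T(U\setminus F)$. Then $T^{-1}O$ meets every nonempty open subset of $U$, so $T(U)\subseteq\overline O$. Hence
$$T(U)\setminus\operatorname{int}T(U\setminus F)\quad\text{is nowhere dense.}\tag{2.1}$$
Let $U$ range over a countable base. With $F=\emptyset$, the preimages of the sets (2.1) cover $C_T$, so $C_T$ is meagre.

For the last claim, cover $X\setminus G$ by countably many closed nowhere dense sets $F_i$. By (2.1), for generic $x$ every $T^{-1}x\setminus F_i$ is dense in $T^{-1}x$. Apply Baire's theorem in $T^{-1}x$. ∎

**Lemma 2.2.** *Let $\pi\colon(Y,S)\to(X,T)$ be a cover. The set $X_\pi=\{x:|\pi^{-1}x|=1\}$ is comeagre, and images and preimages of meagre sets under $\pi$ are meagre. Compositions of covers are covers, and $S$ is semi-open if and only if $T$ is. If $T$ is semi-open and $Y\ge Z$, the map $\chi\colon Y\to Z$ is unique and is a cover.*

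*Proof.* Since $\pi$ is closed with compact fibres, $\{x:\operatorname{diam}\pi^{-1}x<\varepsilon\}$ is open. So $X_\pi$ and $\pi^{-1}X_\pi$ are dense $G_\delta$ sets, and $\pi$ is a homeomorphism between them. This gives the claims on meagre sets and compositions. The claim on semi-openness follows from Lemma 2.1 and
$$S^{-1}E\subseteq\pi^{-1}T^{-1}\pi E,\qquad T^{-1}E'=\pi S^{-1}\pi^{-1}E'.$$

The map $\chi$ is determined on the dense set $\pi_Y^{-1}X_{\pi_Z}$. It is equivariant on the dense set $\pi_Y^{-1}T^{-1}X_{\pi_Z}$, hence everywhere. It is proper with dense image, hence onto. Its fibres are contained in those of $\pi_Y$, so it is a cover. ∎

For the rest of §§2–5, $T$ is semi-open.

Let $B$ be the algebra of bounded real functions on $X$ with the Baire property, modulo generic equality. We give it the generic order and the generic supremum norm. Every element has a Borel representative, and its restriction to some comeagre set is continuous [K, 8.38]. Let $B_c$ consist of the elements vanishing generically off a compact set. The map $f\mapsto f\circ T$ is well defined on $B$.

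By Lemma 2.2, every cover $Y$ has the same $B$, the same $B_c$ and the same composition operator. We therefore regard $C_c(Y)$ as a subalgebra of $B_c$. We say that $f\in B$ is *continuous on $Y$* if it has a continuous representative there.

**Lemma 2.3.** *For every separable $\mathcal F\subseteq B$ there is a least cover $(X\langle\mathcal F\rangle,S)$ on which all members of $\mathcal F$ are continuous. Its points are separated by $\pi$ together with the functions $f\circ S^j$, where $f\in\mathcal F$ and $j\ge0$. Moreover, $W\le Y$ if and only if $C_c(W)\subseteq C_c(Y)$.*

*Proof.* Choose a dense sequence $(f_i)$ in $\mathcal F$ and a comeagre set $G$ on which all $f_i$ are continuous. Replacing $G$ by $\bigcap_{j\ge0}T^{-j}G$, assume $TG\subseteq G$. Let $X\langle\mathcal F\rangle$ be the closure of
$$\{(x,(f_i(T^jx))_{i,j}):x\in G\}\quad\text{in}\quad X\times\prod_{i,j}[-\|f_i\|,\|f_i\|],$$
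with $S(x,(t_{i,j}))=(Tx,(t_{i,j+1}))$.

The projection to $X$ is proper and onto, and it has singleton fibres over $G$. So this is a cover. The $f_i$ are coordinates, so they and their uniform limits are continuous on it. If the $f_i$ are continuous on another cover $(Z,R)$, then $z\mapsto(\pi_Zz,(f_i(R^jz))_{i,j})$ shows that $Z\ge X\langle\mathcal F\rangle$.

For any cover $W$, the map $W\to X\langle C_c(W)\rangle$ is injective, since all members of $C_c(W)$ factor through it. It is therefore a homeomorphism. This gives the last claim. ∎

## 3. Proof of Theorem 1

We replace summation over preimages by maximization. This is a functional form of the hyperspace map $x\mapsto T^{-1}x$ used by Veech [V]. A superscript $+$ denotes nonnegative elements.

**Lemma 3.1.** *For $f\in B_c^+$ there is a least $g\in B^+$ with $f\le g\circ T$. Call it $Mf$. Then $Mf\in B_c^+$ and $\|Mf-Mf'\|\le\|f-f'\|$. The map $T$ is open if and only if $M(C_c^+(X))\subseteq C_c(X)$.*

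*Proof.* Let $f$ be continuous on a comeagre set $G$, and put
$$f^\#(x)=\inf_{V\ni x\text{ open}}\ \sup f(G\cap T^{-1}V),\qquad\sup\emptyset=0.$$
This function is upper semicontinuous and compactly supported, and $f\le f^\#\circ T$ on $G$. It does not change if $G$ is replaced by a smaller comeagre set.

Suppose $f\le g\circ T$ generically, where $g\ge0$ is continuous on a comeagre set $H$. Shrink $G$ so that $TG\subseteq H$ and the inequality holds on $G$. Then $f^\#\le g$ on $H$. So $Mf=f^\#$. The Lipschitz bound follows from $f\le(Mf'+\|f-f'\|)\circ T$.

For $f\in C_c^+(X)$, compactness gives $f^\#(x)=\sup f(T^{-1}x)$. Hence
$$\{f^\#>t\}=T\{f>t\}\qquad(t\ge0).$$
If $T$ is open, $f^\#$ is therefore also lower semicontinuous.

Conversely, suppose $f^\#=g$ generically with $g$ continuous. Then $f\le g\circ T$ everywhere, so $f^\#\le g$. Upper semicontinuity gives $f^\#\ge g$. Thus $T\{f>0\}=\{g>0\}$ is open. If this holds for every $f\in C_c^+(X)$, then $T$ is open. ∎

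*Proof of Theorem 1.* Semi-openness is necessary by Lemma 2.2. Assume it. The operator $M$ is defined using only the order and the composition operator, so it is the same for all covers. Put
$$\mathcal F_0=C_c(X),\qquad X_k=X\langle\mathcal F_k\rangle,\qquad\mathcal F_{k+1}=\mathcal F_k\cup M(C_c^+(X_k)).$$
These sets are separable because $M$ is Lipschitz. Let $X_{\rm op}=X\langle\bigcup_k\mathcal F_k\rangle$.

By Lemma 2.3 and Stone–Weierstrass, the increasing union $\bigcup_kC_c(X_k)$ is uniformly dense in $C_c(X_{\rm op})$. Taking positive parts and using the Lipschitz bound, we see that $M$ preserves $C_c^+(X_{\rm op})$. So $X_{\rm op}$ is open.

Let $(Y,S)$ be any open cover. If $Y\ge X_k$, Lemma 3.1 shows that all members of $\mathcal F_{k+1}$ are continuous on $Y$. By induction, $Y\ge X_{\rm op}$.

For $f\in C_c^+(X_{\rm op})$, the continuous representatives of $Mf$ on the two covers correspond under $\chi$. So $f$ has the same supremum on the closed sets $\chi(S^{-1}y)$ and $T_{\rm op}^{-1}(\chi y)$. As $f$ is arbitrary, these sets are equal.

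Finally, let $T$ be injective on an open set $U$. Suppose distinct $a,b\in\pi^{-1}U$ satisfy $Sa=Sb$. Choose disjoint open neighbourhoods $V_a,V_b\subseteq\pi^{-1}U$. The nonempty open set $V_a\cap S^{-1}(SV_b)$ contains a point $a'$ over $X_\pi$. Choose $b'\in V_b$ with $Sb'=Sa'$. Then $\pi a'$ and $\pi b'$ are distinct points of $U$ with the same image, a contradiction. So if $T$ is locally injective, $S$ is a local homeomorphism. ∎

## 4. Counting preimages

Call a set $G$ *invariant* if $T^{-1}G=G$.

**Lemma 4.1.** *Condition* (F) *is equivalent to the following.*

**(F′)** *There is a comeagre $G$ with $\sup_x|G\cap K\cap T^{-1}x|<\infty$ for every compact $K$.*

*It holds for $T$ if and only if it holds for any given cover. It implies that $T$ maps meagre sets to meagre sets, and that every comeagre set contains an invariant comeagre set.*

*Proof.* Under (F), a single comeagre set $H$ of points $x$ works for all $K$, by $\sigma$-compactness. Then $G=T^{-1}H$ satisfies (F′).

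Assume (F′), and let $G_1\subseteq G$ be comeagre. For generic $x$, the set $G_1\cap T^{-1}x$ is dense in $T^{-1}x$ by Lemma 2.1. It is also locally finite, hence closed. So $T^{-1}x\subseteq G_1$ for generic $x$. This proves (F), and shows that $T(X\setminus G_1)$ is meagre. Hence $T$ maps meagre sets to meagre sets. For meagre $E$, the complement of $\bigcup_{j,k\ge0}T^{-j}T^kE$ is then invariant and comeagre.

Condition (F′) passes in both directions along a cover $\pi$ on restricting to points over the comeagre set $X_\pi\cap T^{-1}X_\pi$. ∎

Local homeomorphisms are open and satisfy (F). So semi-openness and (F) are necessary for an étale cover to exist. We assume (F) for the rest of §§4–5.

Let $f\ge0$ be bounded, Borel and supported in a compact set $K$. Each set $\{\Lambda f>t\}$ is a countable union of projections of Borel sets of tuples of distinct preimages. It is therefore analytic and has the Baire property [K, 21.6]. With Lemma 4.1, this shows that $\Lambda\colon B_c\to B_c$ is well defined. For $f$ supported in $K$ and $g\in B$,
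$$\|\Lambda f\|\le d_K\|f\|,\qquad\Lambda(f\cdot(g\circ T))=g\,\Lambda f.\tag{4.1}$$
In particular, the $\Lambda$-invariant algebra generated by a separable subset of $B_c$ is separable. The operator $\Lambda$ is the same for all covers, since $\pi$ is a conjugacy over an invariant comeagre subset of $X_\pi$.

Call a system *Feller* if it is semi-open, satisfies (F), and $\Lambda$ preserves its algebra $C_c$. Local homeomorphisms are Feller.

**Lemma 4.2.** *Let $(X,T)$ be Feller. Then $T$ is open, its fibres are locally finite, and there is $m\colon X\to\{1,2,\dots\}$ such that the continuous representative of $\Lambda f$, for $f\in C_c(X)$, is*
$$x\mapsto\sum_{Tz=x}m(z)f(z).$$
*We have $m=1$ on an invariant comeagre set $G_0$. If $T$ is injective on the intersection of a neighbourhood of $z$ with a comeagre set, then $m(z)=1$. The map $T$ is a local homeomorphism if and only if $m\equiv1$.*

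*Proof.* Evaluating the continuous representative of $\Lambda f$ at $x$ defines a Radon measure $\lambda_x$ that is vaguely continuous in $x$. Testing on countably many functions shows that $\lambda_x$ is counting measure on $T^{-1}x$ for all $x$ in an invariant comeagre set $G_0$.

Taking limits, every $\lambda_x$ is a locally finite sum of point masses in $T^{-1}x$ with integer weights. Each $z$ is a limit of points $z_n\in G_0$, and $\lambda_{Tz_n}\ge\delta_{z_n}$. Hence $m(z):=\lambda_{Tz}(\{z\})\ge1$. It follows that $T\{f>0\}=\{\Lambda f>0\}$ for $f\in C_c^+(X)$, so $T$ is open.

For each $z$, fix a relatively compact open neighbourhood $U_z$ whose closure meets $T^{-1}(Tz)$ only in $z$. Vague continuity and integrality give $\lambda_x(U_z)=m(z)$ for $x$ near $Tz$. Define the *cluster*
$$C(z,x)=U_z\cap T^{-1}x.$$
Using compactness of $\overline{U_z}$, we obtain:

**(C)** For $x\in G_0$ near $Tz$, the cluster $C(z,x)$ has exactly $m(z)$ points. It shrinks to $z$ as $x\to Tz$.

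If $m(z)=1$, then $\lambda_x(U_z)=1$ for all $x$ near $Tz$, so $T$ is injective near $z$. If $m(z)\ge2$, then (C) gives two points with the same image, arbitrarily near $z$, in any invariant comeagre set. This proves the last two claims. ∎

**Lemma 4.3.** *If $\mathcal Q\subseteq B_c$ is a separable $\Lambda$-invariant algebra containing $C_c(X)$, then $X\langle\mathcal Q\rangle$ is Feller. In particular, $X_{\rm ess}:=X\langle\mathcal P\rangle$ is the least Feller cover.*

*Proof.* Let $Y=X\langle\mathcal Q\rangle$. The products
$$f_0\,(f_1\circ T)\cdots(f_k\circ T^k),\qquad f_0\in\mathcal Q,\quad f_1,\dots,f_k\in\mathcal Q\cup\{1\},$$
span a subalgebra of $C_c(Y)$ that separates points and vanishes nowhere. Every element of $C_c(Y)$ is therefore a uniform limit of its members. Multiplying by a cutoff from $C_c(X)$, we can keep all supports in one compact set.

By (4.1), $\Lambda$ sends the displayed product to $(\Lambda f_0)f_1\cdots(f_k\circ T^{k-1})$, which lies in $C_c(Y)$. The norm bound in (4.1) now shows that $Y$ is Feller.

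If $Z$ is any Feller cover, then $\mathcal P\subseteq C_c(Z)$, so $Z\ge X\langle\mathcal P\rangle$. ∎

**Lemma 4.4.** *$X_{\rm ess}$ is étale if and only if* (S) *holds.*

*Proof.* Assume (S), and let $y\in X_{\rm ess}$. Apply (S) to a compact neighbourhood of $\pi y$. Each $f_i$ varies by less than $1$ on a small neighbourhood of $y$. So $T_{\rm ess}$ is injective on a comeagre part of that neighbourhood. By Lemma 4.2, $X_{\rm ess}$ is étale.

Conversely, if $T_{\rm ess}$ is locally injective and $K$ is compact, then
$$\{(a,b)\in(\pi^{-1}K)^2:a\ne b,\ T_{\rm ess}a=T_{\rm ess}b\}$$
is compact. The functions $f\circ T_{\rm ess}^j$ with $j\ge1$ separate no such pair. By Lemma 2.3 and $C_c(X)\subseteq\mathcal P$, each pair is therefore separated by some $f\in\mathcal P$. Finitely many $f$ suffice, and rescaling them gives (S). ∎

## 5. Étale covers from generic orderings

In this section $(X,T)$ is Feller, and we use the notation of Lemma 4.2 and its proof.

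### The covers

Fix a proper continuous function $\varphi_0\colon X\to[0,\infty)$ and a Borel injection $\xi\colon X\to\mathbb R$. The set $\Phi=\varphi_0+C_b(X)$ is a complete metric space in the uniform distance.

For $\varphi\in\Phi$, order $X$ lexicographically by $(\varphi,\xi)$. Define the *colour* of $z$ to be its rank in its fibre:
$$\kappa_\varphi(z)=|\{w:Tw=Tz,\ w\preceq z\}|.$$
Distinct points with the same image have different colours. The function $\kappa_\varphi$ is locally bounded, because the sublevel sets of $\varphi$ are compact and $\Lambda f$ is bounded for $f\in C_c(X)$. It has the Baire property, since each set $\{\kappa_\varphi\ge j\}$ is analytic.

Let $\mathcal P_\varphi$ be the $\Lambda$-invariant algebra generated by $C_c(X)$ and $\kappa_\varphi C_c(X)$. Put
$$(Y_\varphi,S)=X\langle\mathcal P_\varphi\rangle.$$
This cover is Feller by Lemma 4.3. On it, $\kappa_\varphi$ has a continuous representative $\kappa$, which is integer-valued and hence locally constant. On an open set where $\kappa$ is constant, $S$ is injective off a meagre set. By Lemma 4.2, **$Y_\varphi$ is étale.**

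The *itinerary* of $y\in Y_\varphi$ is the sequence $(\kappa(S^ky))_{k\ge0}$.

**Lemma 5.1.** *Let $D\subseteq X$ be an invariant set on which $\varphi$ is injective. For $z\in D$ put*
$$r(z)=\sum_{Tw=Tz,\ \varphi(w)<\varphi(z)}m(w).$$

- (a) *If $z\in D$ and $x\in G_0$ is sufficiently near $Tz$, the points of $C(z,x)$, in increasing order, have colours $r(z)+1,\dots,r(z)+m(z)$.*
- (b) *Two points of $Y_\varphi$ that lie over the same point of $D$ and have the same itinerary are equal.*
- (c) *Over $x\in D\cap G_0$ there is exactly one point of $Y_\varphi$. Its itinerary is $(\kappa_\varphi(T^kx))_{k\ge0}$.*

*Proof.* (a) Let $w$ range over the finitely many points of $T^{-1}(Tz)$ in the compact set $L=\{\varphi\le\varphi(z)+1\}$. For $x$ near $Tz$, the clusters $C(w,x)$ are disjoint and cover $L\cap T^{-1}x$, and $C(z,x)\subseteq L$. They are ordered among themselves as the distinct numbers $\varphi(w)$ are. Now count using (C).

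(b) We first show:

$(*)$ If $\pi y\in D$ and $Tz=\pi y$, then $S^{-1}y$ has exactly $m(z)$ points over $z$, and their colours are $r(z)+1,\dots,r(z)+m(z)$.

Choose an invariant comeagre $G\subseteq G_0\cap X_\pi$ over which $\kappa=\kappa_\varphi\circ\pi$, and points $y_n\in\pi^{-1}G$ converging to $y$. The compact set $\pi^{-1}\overline{U_z}$ meets $S^{-1}y$ only in points over $z$, and these lie in the open set $\pi^{-1}U_z$. Since $S$ is a local homeomorphism and $\kappa$ is locally constant, for large $n$ these points are in colour-preserving bijection with $S^{-1}y_n\cap\pi^{-1}U_z$. The map $\pi$ identifies the latter set with $C(z,\pi y_n)$. So $(*)$ follows from (a).

Let $R$ be the set of pairs $(y,y')$ with $\pi y=\pi y'\in D$ and equal itineraries. Then $(S\times S)R\subseteq R$. If $(y,y')\in R$, then $(*)$ gives a bijection $S^{-1}y\to S^{-1}y'$ preserving $\pi$ and $\kappa$, so its graph lies in $R$. Hence the algebra
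$$\{f\in C_c(Y_\varphi):f(y)=f(y')\text{ for all }(y,y')\in R\}$$
is $\Lambda$-invariant. It contains the generators of $\mathcal P_\varphi$, so it contains $\mathcal P_\varphi$. Thus neither $\pi$ nor any $f\circ S^j$ with $f\in\mathcal P_\varphi$ separates a pair in $R$. Lemma 2.3 gives (b).

(c) Let $\pi y=x$. Since $m=1$ on the invariant set $G_0$, applying $(*)$ to $S^{k+1}y$ gives
$$\kappa(S^ky)=r(T^kx)+1=\kappa_\varphi(T^kx).$$
Uniqueness follows from (b). ∎

### A generic ordering does not remove a given discontinuity

For $h\in B$, a cover $Y$ and $y\in Y$, put
$$\operatorname{osc}_Y(h,y)=\inf_{V\ni y\text{ open}}\Big(\sup_Vh-\inf_Vh\Big),\qquad\omega_Y(h)=\sup_{y\in Y}\operatorname{osc}_Y(h,y),$$
where $\sup_V$ and $\inf_V$ ignore meagre sets. They can be computed on any comeagre set on which $h$ is continuous. The function $\omega_Y$ is a seminorm bounded by $2\|\cdot\|$, and $\omega_Y(h)=0$ exactly when $h$ is continuous on $Y$.

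**Proposition 5.2.** *Fix $h\in B$ and $c\in X$. For generic $\varphi\in\Phi$,*
$$\omega_{Y_\varphi}(h)\ge\tfrac12\operatorname{osc}_X(h,c).$$

*Proof.* We find two sequences converging to $c$ on which $h$ has different limits. We then arrange that their lifts to $Y_\varphi$ have a common limit point.

Let $G\subseteq G_0$ be a comeagre set on which $h$ is continuous. Put $c_k=T^kc$ and $J=\{k\ge0:m(c_k)\ge2\}$.

**Step 1: the two sequences.** We claim that there are $u_n\in G$ with $u_n\to c$ such that
$$k,l\in J,\ k<l,\ c_k=c_l\quad\Longrightarrow\quad T^{k+1}u_n\ne T^{l+1}u_n\ \text{ for large }n.\tag{5.1}$$
If there is no such pair $k,l$, any sequence in $G$ converging to $c$ will do. Otherwise the orbit of $c$ contains a periodic point $p$ with $m(p)\ge2$. Consider the closed sets
$$F_n=\{x:T^nx=T^{n+n!}x\}.$$

Suppose $F_n$ were a neighbourhood of $c$, and choose $j\ge n$ with $c_j=p$. Since $T$ is open, $T^jF_n$ would be a neighbourhood of $p$ fixed pointwise by $T^{n!}$. Then $T$ would be injective near $p$, contradicting $m(p)\ge2$.

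So we can choose $u_n\in G\setminus F_n$ converging to $c$. This gives (5.1), because $F_n$ contains $\{x:T^{k+1}x=T^{l+1}x\}$ whenever $k<l<n$.

Pass to a subsequence so that $h(u_n)\to\alpha$. The upper and lower limits of $h|_G$ at $c$ differ by $\operatorname{osc}_X(h,c)$. Hence there are $v_n\in G$ with
$$v_n\to c,\qquad h(v_n)\to\beta,\qquad|\alpha-\beta|\ge\tfrac12\operatorname{osc}_X(h,c).$$

**Step 2: matching positions in clusters.** For $x\in G_0$ put $C_k(x)=C(c_k,T^{k+1}x)$. For fixed $k$ and $x$ near $c$, this set has $m(c_k)$ points and contains $T^kx$. For each $N$, choose $n_N\ge N$ so that this holds for all $k\le N$ whenever $x=u_n$ or $x=v_n$ with $n\ge n_N$.

Let $\mathcal W_N$ be the set of $\varphi\in\Phi$ for which there are $n,n'\ge n_N$ such that, for every $k\in J$ with $k\le N$:

- $\varphi$ is injective on $C_k(u_n)$ and on $C_k(v_{n'})$;
- in the order given by $\varphi$, the position of $T^ku_n$ in $C_k(u_n)$ equals the position of $T^kv_{n'}$ in $C_k(v_{n'})$.

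For given $n,n'$ these conditions persist under small perturbations of $\varphi$, so $\mathcal W_N$ is open.

To prove density, take $\varphi\in\Phi$ and $\varepsilon>0$. Put $n'=n_N$, and let $E$ be the union of the clusters $C_k(v_{n'})$ with $k\in J$ and $k\le N$. After an arbitrarily small perturbation, $\varphi$ is injective on the finite set $E$. Since $E\subseteq G_0$, it contains no $c_k$ with $k\in J$.

For large $n$, the clusters $C_k(u_n)$ with $k\in J$ and $k\le N$ have three properties.

- They miss $E$, because $C_k(u_n)$ shrinks to $c_k$.
- On each of them $\varphi$ varies by less than $\varepsilon$.
- They are pairwise disjoint. If $c_k\ne c_l$, they shrink to different points. If $c_k=c_l$ with $k\ne l$, they have different images under $T$ by (5.1).

We can therefore put each of these clusters into any prescribed strict order by changing the values of $\varphi$ on it by less than $\varepsilon$. Choose the orders so that the required positions match. Bump functions with disjoint supports missing $E$ extend the change to $X$ with norm less than $\varepsilon$. The new function lies in $\mathcal W_N$. So $\mathcal W_N$ is dense.

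**Step 3: a common limit point.** Let $D$ be the smallest invariant set containing $c$ and all $u_n$ and $v_n$. It is countable, because the fibres of $T$ are countable. So a generic $\varphi\in\Phi$ is injective on $D$ and lies in every $\mathcal W_N$. Fix such a $\varphi$.

Let $u'_N,v'_N$ be the terms of the two sequences that witness $\varphi\in\mathcal W_N$. By Lemma 5.1(c), they have unique lifts $a_N,b_N\in Y_\varphi$.

Fix $k$. By Lemma 5.1(a) and (c), for large $N$,
$$\kappa(S^ka_N)=r(c_k)+\big(\text{position of }T^ku'_N\text{ in }C_k(u'_N)\big),$$
and likewise for $b_N$ and $v'_N$. For $k\in J$ the two positions agree by construction. For $k\notin J$ both equal $1$. Hence $\kappa(S^ka_N)=\kappa(S^kb_N)$ for large $N$.

Since $\pi$ is proper, $a_N\to a$ and $b_N\to b$ along a common subsequence. Both limits lie over $c$, and they have the same itinerary. By Lemma 5.1(b), $a=b$.

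Let $V$ be an open neighbourhood of $a$. For infinitely many $N$, it contains the fibres $\{a_N\}$ and $\{b_N\}$. As $\pi$ is closed, $V$ then contains the full preimages of neighbourhoods of $u'_N$ and $v'_N$. Since $h|_G$ is continuous at these points,
$$\sup_Vh-\inf_Vh\ge|h(u'_N)-h(v'_N)|.$$
Letting $N\to\infty$ gives $\operatorname{osc}_{Y_\varphi}(h,a)\ge|\alpha-\beta|$. ∎

**Corollary 5.3.** *Let $\mathcal H\subseteq B$ be separable. For generic $\varphi$, every $h\in\mathcal H$ that is continuous on $Y_\varphi$ is continuous on $X$.*

*Proof.* Take a dense sequence $(h_i)$ in $\mathcal H$ and points $c_{ij}$ with $\sup_j\operatorname{osc}_X(h_i,c_{ij})=\omega_X(h_i)$. By Proposition 5.2, a generic $\varphi$ satisfies $\omega_{Y_\varphi}(h_i)\ge\frac12\omega_X(h_i)$ for all $i$. Both seminorms are norm-continuous, so the inequality holds throughout $\mathcal H$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

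*Proof of Theorem 2.* The necessity of semi-openness and (F) was noted after Lemma 4.1. Assume both. Applying §5 to the Feller system $X_{\rm ess}$ gives étale covers $Y_\varphi$ of $X_{\rm ess}$, and hence of $X$.

(1) Every étale cover is Feller, so it lies above $X_{\rm ess}$. Given the $Z_i$, apply Corollary 5.3 over $X_{\rm ess}$ with $\mathcal H=\bigcup_iC_c(Z_i)$, and let $Y=Y_\varphi$. If $W\le Y$ and $W\le Z_i$, then
$$C_c(W)\subseteq C_c(Y)\cap C_c(Z_i)\subseteq C_c(X_{\rm ess}).$$
So $W\le X_{\rm ess}$ by Lemma 2.3. In particular, if $W$ lies below every étale cover, taking $Z_1=W$ gives $W\le X_{\rm ess}$.

(2) By (1), a least étale cover exists if and only if $X_{\rm ess}$ is étale, and it is then $X_{\rm ess}$. By Lemma 4.4 this is equivalent to (S).

In that case let $(Y,S)$ be étale, with map $\chi\colon Y\to X_{\rm ess}$. For $f\in C_c(X_{\rm ess})$, the continuous representatives of $\Lambda f$ on the two covers correspond under $\chi$. So $\chi$ pushes counting measure on $S^{-1}y$ forward to counting measure on $T_{\rm ess}^{-1}(\chi y)$. It is therefore a bijection between these sets.

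(3) Use (1) recursively to choose étale covers $Y_\alpha$ for $\alpha<\omega_1$, taking as the $Z_i$ the countably many earlier ones. An étale cover below two of them would lie both below and above $X_{\rm ess}$. Then $X_{\rm ess}$ would be étale, which is impossible when (S) fails. ∎

*Proof of Corollary 3.* (1) We use the following facts about a surjective cellular automaton $T$ ([H]; see also [LM, §§8.1, 9.1]):

- its fibres have bounded size;
- preimages of doubly transitive points are doubly transitive;
- there is $r$ such that distinct preimages of a doubly transitive point differ in every window of length $r$.

The doubly transitive points form a comeagre set. For any cylinder $U$, they are covered by the shifts of the compact set $T(U)$. So $T(U)$ has interior, and $T$ is semi-open. Condition (F) is clear. Condition (S) holds with the indicators of the cylinders on one window of length $r$.

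A minimal map of a compact metric space is semi-open, and a generic point has exactly one preimage [KST]. So (F) holds and (S) is vacuous.

(2) The map is semi-open and at most two-to-one. It is a local homeomorphism at each point of $(0,1)\setminus\{c\}$. The orbits of $0$ and $1$ never reach $c$.

Suppose $c$ has least period $p$. If $T^pz=c$ and $z\ne c$, then $z,Tz,\dots,T^{p-1}z$ all differ from $c$, so $T^p$ is a local homeomorphism at $z$. At $c$ itself, $T^p$ has a turning point with value $c$. Hence, for small $\varepsilon$, the function $\Lambda^p1(x)=|T^{-p}x|$ is constant on each of $(c-\varepsilon,c)$ and $(c,c+\varepsilon)$, and the two values differ by $2$. Distinct points with the same image lie on opposite sides of $c$. So (S) holds with $\Lambda^p1$ and $x\mapsto x/\varepsilon$.

Suppose $c$ is not periodic, and put $E=\bigcup_{n\ge0}T^{-n}c$. Then $T$ is a local homeomorphism at every point of $T^{-1}E\subseteq E$. So the bounded Borel functions that are continuous at every point of $E$ form a $\Lambda$-invariant algebra. Each member of $\mathcal P$ therefore has a representative continuous at $c$. Every invariant comeagre set contains distinct points with the same image arbitrarily close to $c$, so (S) fails.

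(3) The Julia set $\mathcal J$ is perfect and completely invariant. The restriction $T|_{\mathcal J}$ is open with fibres of bounded size. The measures $\sum_{Tz=x}\deg_z(T)\,\delta_z$ vary continuously with $x\in\mathcal J$, and they are counting measures outside a finite set. So $T|_{\mathcal J}$ is Feller, $\mathcal J_{\rm ess}=\mathcal J$, and $m$ is the local degree. Apply Lemma 4.2 and Theorem 2. ∎

## 7. Proof of Theorem 4

Let $T$ be a locally injective map of a compact metric space $(X,d)$. In this section $\Lambda$ acts on the algebra $\ell^\infty(X)$ of everywhere defined bounded functions. The graph cover construction of [BHL, §§3.2, 3.5] is
$$\mathcal E_0=\mathcal F_0=C(X),\qquad\mathcal E_{n+1}=C^*(C(X),\Lambda\mathcal F_n),\qquad\mathcal F_{n+1}=C^*(\mathcal E_{n+1},\mathcal E_{n+1}\circ T).$$
It *terminates* if these increasing sequences are eventually constant.

**The known implications.** By [BHL, §4], $T_{\min}$ is a local homeomorphism of a compact metrizable space that factors onto $T$, and (b) implies (c). When $T$ is semi-open, $X_{\rm ess}$ is a closed subsystem of $X_{\min}$, so (c) implies that $T_{\rm ess}$ is positively expansive.

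An open positively expansive map of a compact metrizable space is a factor of a one-sided shift of finite type (see [R] and [PU, Ch. 4]; this is also noted in [BHL, §4.5]). So positive expansivity of either cover implies (a).

It remains to prove (a)$\Rightarrow$(b).

**Setup.** Choose $\delta>0$ such that distinct points with the same image are more than $2\delta$ apart. Put $d_n(z,z')=\max_{0\le i\le n}d(T^iz,T^iz')$. Then
$$T^nz=T^nz'\ \text{ and }\ d_n(z,z')\le2\delta\quad\Longrightarrow\quad z=z'.\tag{7.1}$$

After recoding, there is a factor map $p\colon\Sigma\to X$ from a one-step shift of finite type whose *cells* $R_a=p\{\omega:\omega_0=a\}$ have diameter at most $\delta$. Concatenating sequences at a common symbol gives:

**(G)** If $\omega\in\Sigma$ and $x\in R_{\omega_n}$, there is $\omega'\in\Sigma$ with $\omega'_i=\omega_i$ for $i\le n$ and $T^np(\omega')=x$.

**Positive expansivity.** Let $\eta>0$ be smaller than the distance between any two disjoint nonempty cells. Suppose the orbits of $z=p(\omega)$ and $z'=p(\omega')$ stay within $\eta$ of each other. Then for every $n$ there is a point $x_n\in R_{\omega_n}\cap R_{\omega'_n}$.

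Applying (G) to $\omega$ and to $\omega'$ gives $z_n,z'_n\in T^{-n}x_n$ with $z_n\to z$ and $z'_n\to z'$. Up to time $n$ their orbits lie in intersecting cells, so $d_n(z_n,z'_n)\le2\delta$. By (7.1), $z_n=z'_n$. Hence $z=z'$.

**Generators.** We claim that
$$\mathcal E_n=C^*(\Lambda^kC(X):0\le k\le n).\tag{7.2}$$
The inclusion $\supseteq$ is clear. For the other, use induction on $n$. Since $\Lambda(f\cdot(g\circ T))=g\Lambda f$, it suffices to treat $\Lambda(g_1\cdots g_q)$, where each $g_j$ is one of the generators in (7.2).

Take a finite partition of unity $(u_i)$ with $T$ injective on each support. Then
$$\Lambda(g_1\cdots g_q)=\sum_i\prod_j\Lambda(u_i^{1/q}g_j),\qquad\Lambda(u\,\Lambda^kf)=\Lambda^{k+1}(f\cdot(u\circ T^k)).$$
These identities complete the induction.

**Termination.** Let $\widehat X$ be the spectrum of $\mathcal E=\overline{\bigcup_n\mathcal E_n}$, with projection $\widehat\pi\colon\widehat X\to X$. The evaluations at points of $X$ are dense in $\widehat X$.

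For fixed $n$, the points in each fibre of $T^n$ are uniformly separated. So for $y\in\widehat X$, the functional $f\mapsto y(\Lambda^nf)$ on $C(X)$ is counting measure on a set
$$P_n(y)\subseteq T^{-n}(\widehat\pi y).$$
This set depends continuously on $y$ in the Hausdorff topology, with $\emptyset$ isolated. By (7.2), the sequence $(P_n(y))_{n\ge0}$ determines $y$.

Write $y\approx y'$ if, for every $n$, each point of $P_n(y)$ is within $d_n$-distance $\delta$ of a point of $P_n(y')$, and conversely. This relation is closed.

Following Fried [Fr], consider the symbol set $\tau(x)=\{a:x\in R_a\}$. If $\tau(x)=\tau(x')$, then applying (G) to a lift of each point of $T^{-n}x$ or $T^{-n}x'$ shows that $x\approx x'$. So the closures of the finitely many level sets of $\tau$ form a closed cover of $\widehat X$, and any two points in one member are related by $\approx$.

Given $y\in\widehat X$, let $V$ be the complement of the union of the members not containing $y$. It is an open neighbourhood of $y$. Suppose $y',y''\in V$ have the same image in $X$. Then $y'\approx y\approx y''$, so (7.1) gives $P_n(y')=P_n(y'')$ for all $n$. Hence $y'=y''$, and $\widehat\pi$ is locally injective.

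The set of pairs of distinct points in a common fibre of $\widehat\pi$ is therefore compact. So a single $\mathcal E_N$ separates all these pairs. It separates all other pairs because it contains $C(X)$. By Stone–Weierstrass, $\mathcal E_N=\mathcal E$, and the construction terminates. ∎
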